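\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gn}{\widetilde G}

\title[Uniform upper bounds for relativistic soft potentials]
{Uniform upper bounds for the spatially homogeneous relativistic
Boltzmann equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
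We prove that solutions of the spatially homogeneous relativistic Boltzmann
equation remain bounded, uniformly in time, for the cross sections
$g^a\sigma_0(\theta)$ with $-3<a<2$ and any integrable $\sigma_0$. The initial
datum need only be bounded and of finite energy. Jang, Strain and Yun obtained
such a bound for $\sigma\approx g$ and data with pointwise decay. For $a<-1$ the
collision rate is unbounded, and we split the solution into a bounded part and a
part with bounded weighted Fisher information on the mass shell. For
$-3<a\le0$ we also obtain global existence and uniqueness, the propagation of
polynomial upper bounds without loss of weight, and the propagation of Maxwellian
upper bounds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns large solutions of the spatially homogeneous Boltzmann
equation of special relativity. We ask whether a bounded distribution stays
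bounded, uniformly in time, when the interaction is soft.

\subsection{Relativistic Boltzmann equation}
Set the speed of light and the rest mass equal to one. The density $f(p,t)\ge0$ of
particles with momentum $p\in\R^3$ solves
\begin{equation}\label{RBE}
\partial_tf=Q(f,f),\qquad f(p,0)=f_0(p),
\end{equation}
where $Q(u,v)=Q^+(u,v)-u\,Lv$ and
\begin{align*}
Q^+(u,v)&=\int_{\R^3\times\Sph}\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\theta)\,
u(p')v(q')\,d\omega'dq,\\
Lv&=\int_{\R^3\times\Sph}\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\theta)\,v(q)\,d\omega'dq.
\end{align*}
The variables are defined below. By a \emph{solution} we mean a nonnegative $f$,
continuous in time with values in $L^1$, such that on each compact time interval
the energy $\int p^0f\,dp$ is bounded, $fLf$ is integrable in $(p,t)$, and
\eqref{RBE} holds in time-integrated form. Solutions conserve mass, because
$\int Q^+(u,v)\,dp=\int u\,Lv\,dp$.

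\subsection{Notation}
\begin{itemize}
\item We put $p^0=\sqrt{1+|p|^2}$ and identify $p$ with the point $(p^0,p)$ of the
mass shell $\HH$. The Minkowski metric makes $\HH$ a hyperbolic $3$-space, with
volume $d\mu=dp/p^0$. Gradients, distances, angles and rotations always refer to
this geometry. In particular $|\nabla\ln p^0|\le1$.
\item The relative momentum is $g=g(p,q)=\sqrt{|p-q|^2-(p^0-q^0)^2}$, and
$s=s(p,q)=g^2+4$. Two points at distance $2r$ have $g=2\sinh r$ and
$\sqrt s=2\cosh r$.
\item We use the norms $\|v\|_{L^1_m}=\int(p^0)^m|v|\,dp$ and
$\|v\|_{L^\infty_m}=\|(p^0)^mv\|_{L^\infty}$.
\item The constants in $C$, $\lesssim$ and $\approx$ depend only on $\sigma$ and on
the number $M_0$ in \eqref{adm}. Subscripts indicate further dependence.
\end{itemize}

\subsection{Center of momentum framework}
Let $z=(p+q)/\sqrt s\in\HH$ be the midpoint of $p$ and $q$, and identify $\Sph$ with
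the unit sphere of $T_z\HH$. We write $x,y$ for $p',q'$. As four-vectors,
\begin{equation}\label{CM}
p,\,q=\cosh r\;z\pm\sinh r\;\omega,\qquad x,\,y=\cosh r\;z\pm\sinh r\;\omega',
\end{equation}
with $\omega,\omega'\in\Sph$ and $\omega\cdot\omega'=\cos\theta$. We denote the
azimuth by $\phi$, and set
\[
c_\theta=\cos(\theta/2),\quad s_\theta=\sin(\theta/2),\quad X=g(p,x),\quad Y=g(p,y).
\]
By Lorentz invariance, $d\mu(p)d\mu(q)$ is a function of $r$ times
$dr\,d\mu(z)\,d\omega$. Hence, for each $\theta$, the measure
$d\mu(p)d\mu(q)d\phi$ is invariant under the \emph{pre-post exchange}
$(p,q)\leftrightarrow(x,y)$.

\subsection{Main results}
\subsubsection{Hypothesis on the collision kernel}
Let $\sigma_0\ge0$ satisfy $0<\int_0^\pi\sigma_0\sin\theta\,d\theta<\infty$. We assume
one of the following:
\begin{align}
\sigma(g,\theta)&\approx g^a\sigma_0(\theta),& -1&\le a<2,\tag{H1}\label{H1}\\
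\sigma(g,\theta)&=g^a\sigma_0(\theta),& -3&<a<-1.\tag{H2}\label{H2}
\end{align}
The potential is called soft when $a<0$. For small momenta the collision rate
behaves like $|p-q|^{a+1}$, so it is unbounded under \eqref{H2}.

\begin{theorem}[Uniform upper bound]\label{main}
Assume \eqref{H1} or \eqref{H2}, and let $0\le f_0\in L^1_1\cap L^\infty$, $f_0\neq0$.
Every solution of \eqref{RBE} with
\begin{equation}\label{Sol}
\sup_{t\ge0}\int_{\R^3}f\,(p^0+|\ln f|)\,dp<\infty
\end{equation}
satisfies
\[
\sup_{t\ge0}\|f(t)\|_{L^\infty}\le C_{f_0}.
\]
The constant depends only on $\sigma$, the mass, $\|f_0\|_{L^\infty}$ and the supremum in
\eqref{Sol}.

If $a\le0$, then \eqref{RBE} has exactly one global solution. It conserves mass,
momentum and energy, and it satisfies \eqref{Sol} with a bound depending only on
$\|f_0\|_{L^1_1}$ and $\|f_0\|_{L^\infty}$.
\end{theorem}

Jang, Strain and Yun \cite[Theorem 1.1]{JSY} proved the case $a=1$, $\sigma_0=1$ for
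data in $L^\infty_\rho$ with $\rho>5/2$. For soft potentials we also obtain decay.

\begin{theorem}[Polynomial and Maxwellian upper bounds]\label{tails}
Let $\sigma=g^a\sigma_0(\theta)$ with $-3<a\le0$, and let $f$ be the solution in
Theorem \ref{main}.
\begin{enumerate}
\item If $f_0\in L^\infty_m$ with $m>4+a/2$, then
$\sup_{t\ge0}\|f(t)\|_{L^\infty_m}<\infty$.
\item If $f_0\le C_0e^{-R_0p^0}$ with $R_0>0$, then there are $C_1,R_1>0$ such that
$f(p,t)\le C_1e^{-R_1p^0}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

The soft potentials of \cite{DE} allow $a>-4$. We do not settle $-4<a\le-3$. There
the Fisher information is critical or supercritical for the collision frequency,
and our argument does not apply.

Under \eqref{H1}, the upper bound follows from a short maximum principle
(Proposition \ref{maxp}). Most of the paper treats \eqref{H2}, where there are four
obstacles.
\begin{itemize}
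\item Mass, energy and entropy do not prevent a small concentrated part of $f$ from
dominating $Lf$.
\item The Fisher information would exclude this, but it may be infinite initially,
and a cutoff equation does not smooth its data.
\item The two-particle Fisher calculation produces errors from the curvature of $\HH$
and from the factor $1/p^0$ in $Q$. Also, the map $p\mapsto x$ at fixed $y$ and
$\theta$ has unbounded derivative.
\item The damping rate $(p^0)^{a/2}$ vanishes at infinity, and no moment above the
energy is available.
\end{itemize}
We write $f=u+h$ and distribute the collisions between the two parts. The part $h$
stays bounded and receives the gain terms that we cannot differentiate. The part
$u$ has bounded Fisher information, with a time-dependent weight that compensates
for the weak damping. Hardy's inequality then makes the maximum principle applicable.

\subsection{A brief history of previous results}
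The homogeneous relativistic equation with hard potentials was solved by Lee and
Rendall \cite{LR} and by Strain and Yun \cite{SY}. Pointwise bounds were proved in
\cite{JSY}, and $L^p$ bounds for $\sigma=g\sin\theta$ by Jang and Yun \cite{JY}. For
soft potentials, see \cite{St,Wa} for the inhomogeneous equation under smallness
conditions relative to equilibrium.

In the Newtonian case, $L^\infty$ bounds for hard potentials go back to Carleman
\cite{Ca} and Arkeryd \cite{Ar}, and Maxwellian bounds to Gamba, Panferov and Villani
\cite{GPV}. Alonso, Gamba and Taskovi\'c \cite{AGT} reached integrable angular kernels
by separating the small angles, as we do. Uniform bounds for soft potentials with
mollified singularity are studied in \cite{DM}, and uniform Fisher bounds for hard
potentials in \cite{ABL}.

Guillen and Silvestre \cite{GS} proved that the Fisher information decreases for the
Landau equation by lifting to two particles. Imbert, Silvestre and Villani \cite{ISV}
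did the same for the Newtonian Boltzmann equation. Lemma \ref{sphere} and the
leading-order calculation in Lemma \ref{near} follow \cite{ISV}. Recent applications
to Newtonian cutoff equations include \cite{LPZ,Leaf}. The second of these uses a
weighted Fisher information and the Euclidean form of the derivatives in
Lemma \ref{Dlem}. We also adapt the change of variables in the cancellation lemma of
\cite{ADVW} and Lions' compactness of the gain term \cite{Li}, whose relativistic
version is in \cite{An}. A different splitting of solutions into smooth and rough
parts appears in \cite{MV}.

\subsection{Outline of the article}
Section \ref{prelim} collects elementary estimates, and Section \ref{gain} treats the
gain term. Section \ref{sol} contains the maximum principle and the estimates for $u$
and $h$. Theorems \ref{main} and \ref{tails} are proved in Sections \ref{upper} and
\ref{decay}.

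\section{Preliminary estimates}\label{prelim}

Replacing $\sigma$ by $(\sigma(g,\theta)+\sigma(g,\pi-\theta))\one_{\theta\le\pi/2}$ changes
neither $Q^+(f,f)$ nor $Lf$. After doing this and rescaling time,
$b=2\pi\sigma_0\sin\theta$ is a probability density on $(0,\pi/2]$. We write
$db=b\,d\theta\,d\phi/2\pi$ and put
\[
\Phi=g^{a+1}\sqrt s,\qquad \Phi^\flat=g^as\ge\Phi,\qquad \ell=1+\frac a2,\qquad
\nu(p)=(p^0)^\ell .
\]
For a kernel $k=k(g,\theta,y)$ and $0<\theta<\pi$, define
\[
G_\theta[k](u,v)(p)=\int_\HH\fint k\,u(x)v(y)\,d\phi\,d\mu(q),\qquad
G[k]=\int G_\theta[k]\,b\,d\theta .
\]
For $k=k(g)$, define $\Lambda[k]v(p)=\int k\,v(q)\,d\mu(q)$. We abbreviate $G=G[\Phi]$ and
$\Lambda=\Lambda[\Phi]$. On nonnegative functions $p^0Q^+\approx G$ and
$p^0L\approx\Lambda$, with equality when $\sigma=g^a\sigma_0$.

\begin{lemma}\label{kin}
We have $\max\{p^0/q^0,q^0/p^0\}\le s\le4p^0q^0$, and therefore
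\begin{equation}\label{sl}
\nu(p)(q^0)^{-|\ell|}\lesssim s^\ell\lesssim\nu(p)(q^0)^{|\ell|}.
\end{equation}
In every collision $X=s_\theta g$ and $Y=c_\theta g$. For fixed $x,y$ and a suitable
origin of $\phi$,
\begin{equation}\label{energy}
p^0=c_\theta^2x^0+s_\theta^2y^0+2c_\theta s_\theta\varrho\cos\phi,\qquad
0\le\varrho\le\sqrt{x^0y^0}.
\end{equation}
\end{lemma}

\begin{proof}
The lower bound on $s$ follows from $s\ge e^{2r}$ and $|\nabla\ln p^0|\le1$. The upper
bound follows from $s=2(p^0q^0-p\cdot q+1)$ and $1+|p||q|\le p^0q^0$. The formulas for
$X$ and $Y$ are immediate from \eqref{CM}. Writing
$\omega=\cos\theta\,\omega'+\sin\theta\,e(\phi)$ gives
$p=c_\theta^2x+s_\theta^2y+c_\theta s_\theta g\,e(\phi)$. This is \eqref{energy}, with
$\varrho$ independent of $\theta$. Since $p^0>0$ for all angles, $\varrho^2\le x^0y^0$.
\end{proof}

In particular, for $v\ge0$ and $\rho>0$,
\begin{equation}\label{farL}
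\Lambda[\Phi^\flat\one_{g\ge\rho}]v\le C_\rho\,\nu\int(q^0)^{|\ell|}v\,d\mu .
\end{equation}
Fix $M_0\ge1$. We call $f\ge0$ \emph{admissible} if
\begin{equation}\label{adm}
\int f\,dp\ge1/M_0,\qquad\int f\,(p^0+|\ln f|)\,dp\le M_0 .
\end{equation}
The symbol $o_N(1)$ denotes a quantity that tends to zero as $N\to\infty$, uniformly
over admissible functions.

\begin{lemma}\label{loss}
There is $\delta_0\in(0,1)$ such that every admissible $f$ satisfies:
\begin{enumerate}
\item[(a)] $\int_{g(p,q)\le2}f(q)\,d\mu(q)\lesssim(p^0)^{-2}$;
\item[(b)] $\int(q^0)^mf\one_{f>N}\,d\mu=o_N(1)$ for each $0\le m<2$;
\item[(c)] $\Lambda[\Phi\one_{g\ge\delta_0}]f\gtrsim\nu$;
\item[(d)] $\Lambda[\Phi\one_{g\le\rho}]h\lesssim\rho^{a+3}K^{2/3}(p^0)^{-2/3}$ if
$\rho\le1$ and $0\le h\le\min\{K,f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $q^0\approx p^0$ and $\int(q^0)^2f\,d\mu\le M_0$. Splitting at $q^0=P$
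bounds the integral in (b) by $M_0(P^m/\ln N+P^{m-2})$.

For (c), at least half of the mass lies in $\{q^0\le2M_0^2\}$. The part of this set
where $g<\delta_0$ has Lebesgue measure $O(\delta_0^3)$. By the entropy bound it carries
at most a quarter of the mass when $\delta_0$ is small. On the rest,
$\Phi\gtrsim s^\ell\gtrsim\nu(p)$.

Finally, (d) follows from H\"older's inequality and (a), because
$\|\Phi\one_{g\le\rho}\|_{L^{3/2}(\mu)}\lesssim\rho^{a+3}$ and $h^3\le K^2f$.
\end{proof}

Regard a function $F(p,q)$ as a function of $(z,r,\omega)$, and define
\[
DF=\Big(\nabla_zF,\ \partial_rF,\ \frac{\omega\times\nabla_\omega F}{\sinh r}\Big)
\in T_z\HH\times\R\times T_z\HH .
\]
In $\nabla_z$, the vector $\omega$ is parallel transported.

\begin{lemma}\label{Dlem}
The operator $D$ commutes with the average $F\mapsto\int F(z,r,\omega')\,db$. Let
$\zeta,\zeta_*$ be the parallel transports of $\nabla_pF,\nabla_qF$ to $z$. Then,
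with components taken relative to $\omega$,
\begin{equation}\label{Dform}
DF=\big((\zeta+\zeta_*)_\parallel+\cosh r\,(\zeta+\zeta_*)_\perp,\
\omega\cdot(\zeta-\zeta_*),\ \omega\times(\zeta-\zeta_*)\big).
\end{equation}
\end{lemma}

\begin{proof}
The average does not depend on $r$. It commutes with parallel transport and with the
rotations of $\Sph$, whose generators are $\omega\times\nabla_\omega$. For
\eqref{Dform}, differentiate \eqref{CM}. If $\dot z=\omega$, both points slide along
their geodesic at unit speed. If $\dot z=e\perp\omega$, then $\dot p=\dot q=\cosh r\;e$.
Increasing $r$ moves each point outward at unit speed. If $\dot\omega=e\perp\omega$,
then $\dot p=-\dot q=\sinh r\;e$.
\end{proof}

The next lemma is a form of the curvature inequality of \cite{ISV}. A prime denotes
evaluation at $\omega'$.

\begin{lemma}\label{sphere}
Let $F>0$ be even and Lipschitz on $\Sph$, and let $\Omega=\omega\times\nabla\ln F$. Then
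\[
4\iint\frac{(F-F')^2}{F+F'}\,db\,d\omega\le\iint(F+F')|\Omega-\Omega'|^2\,db\,d\omega .
\]
\end{lemma}

\begin{proof}
We may fix $\theta$. Since $\Omega'\perp\omega'$, we have
$|\Omega-\Omega'|^2\ge(\Omega\cdot\omega')^2$, and the azimuthal mean of the latter is
$\frac12\sin^2\theta\,|\Omega|^2$. By symmetry, the right side is therefore at least
$4\sin^2\theta\int|\nabla\sqrt F|^2$.

Expand $\sqrt F=\sum_{l\text{ even}}F_l$ in spherical harmonics. The left side is at most
\[
8\int\!\fint(\sqrt F-\sqrt{F'})^2\,d\phi\,d\omega
=16\sum_l(1-P_l(\cos\theta))\|F_l\|_{L^2}^2 ,
\]
where $P_l$ is the Legendre polynomial. For even $l$, $P_l(\cos\theta)$ is a convex
combination of the functions $\cos2j\theta$. As $|\sin j\theta|\le j|\sin\theta|$, the ratio
$(1-P_l(\cos\theta))/\sin^2\theta$ is at most its limit at $\theta=0$, which is
$l(l+1)/4$. The inequality follows.
\end{proof}

\section{Estimates of the gain term}\label{gain}

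In this section the functions need not solve \eqref{RBE}.

\subsection{Carleman representation at a fixed angle}
The following is a variant of the representations in \cite{JSY,JY}.

\begin{proposition}\label{carl}
Fix $\theta\in(0,\pi)$ and write $c=c_\theta$. Let $\mathcal C(p,y)$ be the circle of
points $x$ with $g(x,y)=Y/c$ and $g(x,p)=Y\tan(\theta/2)$. Then
\begin{equation}\label{carleman}
G_\theta[k](u,v)(p)=\int_\HH k(Y/c,\theta,y)\,\mathcal J(Y)\,v(y)
\Big(\fint_{\mathcal C(p,y)}u\Big)\,d\mu(y),
\end{equation}
where $\mathcal J(Y)=c^{-3}\sqrt{(c^{-2}Y^2+4)/(Y^2+4)}\le c^{-4}$. The same formula
holds with $(u,x,X,s_\theta)$ and $(v,y,Y,c_\theta)$ exchanging roles.

If $k$ is $\Phi$, $\Phi^\flat$, or one of these times $\one_{g\le\rho}$, then for $v\ge0$
\begin{equation}\label{cancel}
G_\theta[k](1,v)\le c_\theta^{-a-6}\Lambda[k]v,\qquad
G_\theta[k](v,1)\le s_\theta^{-a-6}\Lambda[k]v .
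\end{equation}
\end{proposition}

\begin{proof}
Both sides of \eqref{carleman} integrate $k\,u(x)v(y)$ against a measure on pairs
$(x,y)$ that is invariant under rotations about $p$. The value of $Y$ determines the
three sides of the triangle $pxy$, and hence a single orbit. It is therefore enough
to compare the distributions of $Y$. In polar coordinates about $p$,
$d\mu(q)=\frac12g^2\sqrt{g^2+4}\,dg\,d\hat n$, and the substitution $g=Y/c$ produces
$\mathcal J$. For \eqref{cancel}, the listed kernels satisfy $k(Y/c)\le c^{-a-2}k(Y)$
whenever $0<c\le1$.
\end{proof}

\subsection{Regularity of the gain term}
For $k\ge0$ of class $C^1$ in $g>0$ and $y$, put
\[
k^\sharp=k+\sqrt s\,|\partial_gk|+|\nabla_yk|.
\]

\begin{proposition}\label{grad}
Assume \eqref{H2} and that $k^\sharp/\Phi^\flat$ is bounded. Let $u$, $v$ and those of their
gradients that occur below belong to $L^\infty_6$. For $\theta\le\pi-\varepsilon$,
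\begin{equation}\label{one}
|\nabla G_\theta[k](u,v)|\le C_\varepsilon\big\{G_\theta[(1+X)k](|\nabla u|,|v|)
+G_\theta[k^\sharp](|u|,|v|)\big\}.
\end{equation}
In particular the constant is absolute for $\theta\le\pi/2$. If $k$ vanishes near $g=0$,
then also
\begin{equation}\label{two}
|\nabla G[k](u,v)|\lesssim G[k](|\nabla u|,|v|)+G[k](|u|,|\nabla v|)+G[k^\sharp](|u|,|v|).
\end{equation}
\end{proposition}

\begin{proof}
We differentiate \eqref{carleman} in $p$ with $y$ fixed. This is allowed because
$\Phi^\flat$ is locally integrable for $a>-3$. Since $|\nabla_pY|\le\sqrt s/2$ and
$|\nabla_p\ln\mathcal J|\le1/c$, the derivative of $k\mathcal J$ gives the last term of
\eqref{one}. It remains to bound the speed of $\mathcal C(p,y)$ when $p$ moves at unit
speed.

Let $\rho$ be the distance from $y$ to $p$, so that $\sinh(\rho/2)=c\sinh r$. If $p$ moves
orthogonally to the geodesic $yp$, rotate the whole configuration about $y$. Then $x$
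has speed at most $\sinh2r/\sinh\rho\le c^{-2}$.

If $p$ moves along that geodesic, then $|\dot r|\le1/(2c)$. Let $\psi$ be the angle at
$y$ between $p$ and $x$. The isosceles triangle $yzp$ has legs $r$ and apex angle
$\pi-\theta$, so $\tan\psi=\tan(\theta/2)/\cosh r$. Thus $|d\psi/dr|\le\tan\psi$, and at
fixed azimuth $x$ has speed at most
\[
(2+\sinh2r\,\tan\psi)\,|\dot r|\le\frac1c+\frac X{2c^2}.
\]
This proves \eqref{one}.

For \eqref{two}, write $G[k](u,v)(p)=\int\cQ(p,q)\,d\mu(q)$ with $\cQ=\int k\,u(x)v(y)\,db$.
Take a unit vector $e\in T_p\HH$, and let $V(q)$ be its parallel transport along the
geodesic from $p$ to $q$. In polar coordinates $(2r,\hat n)$ about $p$,
\[
\operatorname{div}V=(e\cdot\hat n)\Big(2\coth2r-\frac2{\sinh2r}\Big)
=2(e\cdot\hat n)\tanh r .
\]
Subtract $\int\operatorname{div}_q(\cQ V)\,d\mu(q)=0$ from
$\int e\cdot\nabla_p\cQ\,d\mu(q)$. By \eqref{Dform},
\[
|\nabla G[k](u,v)|\le\int\Big(|\partial_r\cQ|
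+\frac{|\omega\times\nabla_\omega\cQ|}{\sinh r}+2|\cQ|\Big)d\mu(q).
\]
Changing $r$ at unit rate, or rotating the collision about $z$ at rate $1/\sinh r$,
preserves $\theta$ and moves $x$ and $y$ with speed at most one. This gives \eqref{two}.
\end{proof}

\begin{lemma}\label{equi}
Let $k=k_1(g)\one_{\theta>\varepsilon}$, where $k_1\ge0$ is bounded and supported in
$[\delta,2]$, and $\varepsilon,\delta>0$. The functions $G[k](v_1,v_2)$ with
$\|v_i\|_{L^\infty}\le1$ are uniformly equicontinuous on $\HH$.
\end{lemma}

\begin{proof}
Fix $o\in\HH$ and set $\mathcal T(v_1,v_2)=G[k](v_1,v_2)(o)$. By the Cauchy--Schwarz
inequality and Proposition \ref{carl}, this form is bounded on $L^2(\mu)$, with norm at
most $C_k\|b\|_{L^1}$. We claim that it is compact. By density we may take $b$ bounded.

Since $(g,\theta/2)$ are polar coordinates for $(Y,X)$, in polar coordinates about $o$
we have
\[
\mathcal T(v_1,v_2)=\iint\mathcal K(X,Y)\,
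\langle v_1(X,\cdot),\mathcal M_{\psi}v_2(Y,\cdot)\rangle_{L^2(\Sph)}\,dX\,dY .
\]
Here $\mathcal K$ is bounded with compact support in $(0,\infty)^2$, the number
$\psi=\psi(X,Y)\in(0,\pi)$ is the angle at $o$ of the triangle $oxy$, and $\mathcal M_\psi$
is the mean over circles of angular radius $\psi$. On spherical harmonics of degree
$l$, the form has radial kernel $\mathcal K\,P_l(\cos\psi)$. Its Hilbert--Schmidt norm is
finite, and tends to zero as $l\to\infty$ by dominated convergence. This proves the
claim.

The Lorentz group acts on $L^2(\mu)$ unitarily and strongly continuously. By
compactness, the forms $\mathcal T(v_1\circ A,v_2\circ A)=G[k](v_1,v_2)(Ao)$ converge in
norm to $\mathcal T$ as $A$ tends to the identity. Only the values of $v_i$ in a fixed
ball enter, so we obtain equicontinuity at $o$. By Lorentz invariance the modulus is
the same at every point.
\end{proof}

\section{Estimates of the solutions}\label{sol}

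\subsection{A maximum principle}

\begin{proposition}\label{maxp}
There are $\tau_*,C^*>0$, depending only on $\sigma$, with the following property. If a
solution satisfies $\Lambda(f\one_{f>N})\le\tau_*\Lambda f$ on $\R^3\times[0,T]$, then
$f\le\max\{\|f_0\|_{L^\infty},C^*N\}$ there.
\end{proposition}

\begin{proof}
Let $K$ be this maximum, and let $0\le h\le\min\{K,f\}$. By \eqref{cancel},
\begin{align*}
G(h,f)&\le K\,G[\Phi\one_{\theta\le\varepsilon}](1,f)+K\,G(1,f\one_{f>N})
+N\,G[\Phi\one_{\theta>\varepsilon}](f,1)\\
&\le K\Big(C\int_0^\varepsilon b\,d\theta+C\tau_*+\frac{C_\varepsilon}{C^*}\Big)\Lambda f .
\end{align*}
Choose $\varepsilon$ and $\tau_*$ small, and then $C^*$ large. We obtain $Q^+(h,f)\le K\,Lf$.

Set $h_0=0$ and solve $\partial_th_{i+1}+h_{i+1}Lf=Q^+(h_i,f)$ with $h_{i+1}(0)=f_0$. By
Duhamel's formula and induction, $h_i\le h_{i+1}\le\min\{K,f\}$. The difference
$d=f-\lim h_i\ge0$ solves $\partial_td=Q^+(d,f)-d\,Lf$ with $d(0)=0$. Both terms on the
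right are integrable, and their integrals agree. Hence $d=0$.
\end{proof}

\subsection{Local theory}
In this subsection $-3<a\le0$, so that $|\ell|\le1$. By \eqref{farL} and the local
integrability of $\Phi^\flat$,
\begin{equation}\label{Lbd}
\|Lv\|_{L^\infty}\lesssim\|v\|_{L^1}+\|v\|_{L^\infty},\qquad
\Lambda[\Phi^\flat]|v|\lesssim\nu\,\|v\|_{L^\infty_4}.
\end{equation}
By \eqref{energy},
\begin{equation}\label{split}
(p^0)^m\le4^m\big\{(c_\theta^2x^0)^m+(s_\theta^2y^0)^m\big\}.
\end{equation}
Thus \eqref{cancel} gives, for $2m\ge a+6$, $k\in\{\Phi,\Phi^\flat\}$ and $u,v\ge0$,
\begin{equation}\label{tame}
(p^0)^mG[k](u,v)\le4^m\big(\|u\|_{L^\infty_m}\Lambda[k]v+\|v\|_{L^\infty_m}\Lambda[k]u\big).
\end{equation}

\begin{lemma}\label{local}
{\rm(a)} If $f,\tilde f$ are solutions and $Lf\le\lambda$, then
\[
\|\tilde f(t)-f(t)\|_{L^1}\le e^{2\lambda t}\|\tilde f(0)-f(0)\|_{L^1}.
\]
{\rm(b)} Let $f_0$ be as in Theorem \ref{main}, and let $j$ be large. The datum
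\[
f_0^j=f_0\one_{|p|\le j}+j^{-1}(p^0)^{-6}
\]
has a maximal solution $f^j\in C^1([0,T_j);L^\infty_6)$. Each $f^j(t)$ is admissible, with
$M_0$ depending only on the mass of $f_0$, $\|f_0\|_{L^1_1}$ and $\|f_0\|_{L^\infty}$. If
$f^j$ is bounded on $\R^3\times[0,T_j)$, then $T_j=\infty$.
\end{lemma}

\begin{proof}
The difference $d=\tilde f-f$ solves $\partial_td=Q(d,\tilde f)+Q(f,d)$. All terms are
integrable, since $\int fL\tilde f\,dp=\int\tilde fLf\,dp$. We have
$\int Q(d,\tilde f)\operatorname{sgn}d\,dp\le0$ and $\|Q(f,d)\|_{L^1}\le2\int|d|\,Lf\,dp$.
This proves (a).

By \eqref{Lbd} and \eqref{tame}, $Q$ is a bounded bilinear map on $L^\infty_6$, so a
maximal solution exists. It is nonnegative, as one sees by adding a large multiple of
$f$ to both sides of the equation before the Picard iteration. On compact time
intervals $f^j$ lies between two positive multiples of $(p^0)^{-6}$. This justifies the
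conservation laws and the $H$-theorem, which give admissibility. If $f^j$ is bounded,
then so is $Lf^j$, and \eqref{tame} shows that $\|f^j\|_{L^\infty_6}$ grows at most
exponentially.
\end{proof}

\subsection{Decomposition of the solution}
For the rest of this section we assume \eqref{H2}, so that
\[
|\ell|<\tfrac12,
\]
and we write $f=f^j$. We use parameters $\varepsilon,K,\delta,N$, which will be chosen in
this order and independently of $j$. Here $\varepsilon$ and $\delta\le\delta_0/2$ are small,
while $K\ge2\|f_0\|_{L^\infty}+1$ and $N$ are large.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and
$|\chi'|^2\lesssim\chi(1-\chi)$. Split $\Phi=\Phi_0+\Phi_1+\Phi_2$, where
\[
\Phi_0=\Phi\,\chi(g/\delta),\qquad\Phi_1=\Phi\,\chi(g)(1-\chi(g/\delta)),\qquad
\Phi_2=\Phi\,(1-\chi(g)).
\]
We also write $\hat\Phi=\Phi\one_{g\le2\delta}$. Grazing collisions are selected by
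\[
\Gamma=\one_{\theta\le\varepsilon}\,\chi\big(\beta^{1/4}X(y^0)^{-3/4}\big),\qquad
\beta=\varepsilon+\int_0^\varepsilon b\,d\theta\le1 .
\]
For $g\le2$ we have $\Gamma=\one_{\theta\le\varepsilon}$. Moreover,
\begin{equation}\label{nongraz}
\Gamma\ne1\quad\Longrightarrow\quad\theta>\varepsilon\quad\text{or}\quad
\beta^{-1}(y^0)^3\le X^4\le16(x^0y^0)^2 .
\end{equation}
Put $G_0=G[\Phi_0]$, $\Lambda_0=\Lambda[\Phi_0]$ and $\Gn_i=G[(1-\Gamma)\Phi_i]$.

For $u>0$, let $u_N=u\,(1-\chi(u/N))$, and define $u_K$ in the same way. Then
\begin{equation}\label{trunc}
u-u_N\le2N,\qquad u_N\le u\one_{u>N},\qquad|\nabla u_N|^2\lesssim u_N|\nabla u|^2/u .
\end{equation}
Given $u,h$ with $f=u+h$, define
\begin{gather*}
Z_1=\Gn_1(f,f)-\Gn_1(u_N,u_N),\qquad Z_2=\Gn_2(f,f)-\Gn_2(u_K,u_K),\\
S=\sum_i\varphi_i^2\inf_{\operatorname{supp}\varphi_i}Z_1 .
\end{gather*}
Here $\{\varphi_i\}\subset C_c^\infty(\HH)$ is a finite family with $\sum\varphi_i^2\le1$, to be
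chosen after $N$. Finally, set
\begin{align*}
H&=G[\Gamma\Phi](h,f)+\Gn_0(h,h)+(Z_1-S)+Z_2,\\
U&=G_0(u,u)+G_0(u,h)+\Gn_0(h,u)+G[\Gamma(\Phi_1+\Phi_2)](u,f)\\
&\qquad+\Gn_1(u_N,u_N)+\Gn_2(u_K,u_K)+S .
\end{align*}
Then $U+H=G(f,f)$, and $U,H\ge0$ whenever $u,h\ge0$. We consider the system
\begin{equation}\label{system}
\begin{aligned}
p^0\partial_tu+u\,\Lambda f&=U,&\qquad u(0)&=j^{-1}(p^0)^{-6},\\
p^0\partial_th+h\,\Lambda f&=H,& h(0)&=f_0\one_{|p|\le j}.
\end{aligned}
\end{equation}
Let $\cY$ be the Banach space of functions $u$ with $u,|\nabla u|\in L^\infty_6$.

\begin{lemma}\label{exist}
For any choice of the parameters, \eqref{system} has a nonnegative solution
$(u,h)\in C^1([0,T_j);\cY\times L^\infty_6)$ with $u+h=f^j$. On compact time intervals, $u$
is bounded below by a positive multiple of $(p^0)^{-6}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on the parameters. Regard \eqref{system}, with
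$f=u+h$, as an ordinary differential equation in $\cY\times L^\infty_6$. The
undifferentiated terms are controlled by \eqref{Lbd} and \eqref{tame}, and so is
$\nabla(u\Lambda f)$. The map $Z_1\mapsto S$ is Lipschitz from $L^\infty$ to $\cY$, and
$u\mapsto u_N$ is locally Lipschitz on $\cY$.

Every kernel in $U$ satisfies $k^\sharp\le C\Phi^\flat$. We apply \eqref{two} to $\Gn_1$ and
$\Gn_2$, and \eqref{one} to the first four terms of $U$. For $\Gn_0(h,u)$ we first use
\begin{equation}\label{swap}
G_\theta[\Phi_0](h,u)=G_{\pi-\theta}[\Phi_0](u,h).
\end{equation}
All resulting terms are covered by \eqref{tame}, except the one with kernel
$(1+X)\Gamma(\Phi_1+\Phi_2)$. On its support, $1+X\le C(y^0)^{3/4}$ and
$1+X\le C\sqrt{p^0x^0}$. Use the first bound with the first term of \eqref{split}, and
the second bound with the second. Then \eqref{cancel} and \eqref{Lbd} give
\[
(p^0)^6\,G[(1+X)\Gamma\Phi](|\nabla u|,|f|)\le C(p^0)^{1/2}\nu\,\|u\|_\cY\|f\|_{L^\infty_6},
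\]
and $(p^0)^{1/2}\nu\le p^0$.

The vector field is therefore locally Lipschitz. Nonnegativity follows as in
Lemma \ref{local}, and $u+h=f^j$ by uniqueness. The same estimates give
\[
\|\partial_tu\|_\cY\le C\|f\|_{L^\infty_6}\big(\|u\|_\cY+\|f\|_{L^\infty_6}\big),
\]
so the solution exists up to $T_j$. The lower bound follows from $\partial_tu\ge-u\,Lf$.
\end{proof}

\subsection{The bounded part}

\begin{proposition}\label{hbound}
If $\varepsilon$ is small enough, then $K$ large enough, and then $\delta$ small enough, the
following holds. For every $N$ there is a family $\{\varphi_i\}$, independent of $j$, for
which $h\le K$ and $0\le Z_1\le C_{\varepsilon,K,\delta,N}$ on $[0,T_j)$.
\end{proposition}

\begin{proof}
It suffices to prove that $h\le K$ implies $H\le\frac K2\Lambda f$ and the bound on $Z_1$.
Indeed, \eqref{system} then improves $h\le K$ to $h\le K/2$, and $\|h\|_{L^\infty}$ is
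continuous in time. Recall that $\nu\lesssim\Lambda f$.

By \eqref{cancel} and Lemma \ref{loss}(d),
\[
G[\Gamma\Phi](h,f)+\Gn_0(h,h)\lesssim K\big(\beta+\delta^{a+3}K^{2/3}\big)\Lambda f .
\]

To estimate $Z_2$, we claim that for $v\ge0$
\begin{equation}\label{far}
\Gn_2(1,v)\lesssim\nu\int(y^0)^{1/2}v\,d\mu,\qquad
\Gn_2(v,1)\le\nu\int\big(C_\varepsilon(x^0)^{1/2}+C\beta(x^0)^2\big)v\,d\mu .
\end{equation}
We use Proposition \ref{carl}. Since $\theta\le\pi/2$, we have $s\approx s(p,y)$, so
$\Phi_2\lesssim\nu(p)(y^0)^{1/2}$ by \eqref{sl}. This gives the first bound. For the second
we must bound $s_\theta^{-4}\Phi_2$ where $\Gamma\ne1$. If $\theta>\varepsilon$, it is at most
$C_\varepsilon s(p,x)^\ell\le C_\varepsilon\nu(p)(x^0)^{1/2}$. Otherwise \eqref{nongraz} gives
$s_\theta^{-4}=g^4/X^4\le16\beta(x^0)^2/y^0$, and hence
$s_\theta^{-4}\Phi_2\lesssim\beta\,\nu(p)(x^0)^2$. This proves \eqref{far}.

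Now $Z_2=\Gn_2(v,f)+\Gn_2(u_K,v)$ with $v=f-u_K\le\min\{3K,f\}$. By \eqref{far} and
Lemma \ref{loss}(b),
\begin{align*}
Z_2&\le3K\,\Gn_2(1,f\one_{f>\sqrt K})+\sqrt K\,\Gn_2(f,1)+3K\,\Gn_2(f\one_{f>K},1)\\
&\le K\nu\,\big(C\beta+C_\varepsilon o_K(1)\big).
\end{align*}

Similarly, $Z_1=\Gn_1(v,f)+\Gn_1(u_N,v)$, now with $v=f-u_N\le K+2N$. For any
$\tilde v\ge0$, Proposition \ref{carl} gives
\[
\Gn_1(1,\tilde v)+\Gn_1(\tilde v,1)\le C_{\varepsilon,\delta}\int_{g\le2}\tilde v\,d\mu .
\]
Thus $Z_1\le C_{\varepsilon,K,\delta,N}(p^0)^{-2}$, and $Z_1\le\nu$ outside a fixed compact
set. Truncating the arguments $f$ and $u_N$ at a height $N'$ changes $Z_1$ by at most
$C_{\varepsilon,K,\delta,N}\,o_{N'}(1)$. By Lemma \ref{equi}, $Z_1$ therefore has a modulus
of continuity depending only on $\sigma,M_0,\varepsilon,K,\delta,N$. Choose the $\varphi_i$
with small enough supports and with $\sum\varphi_i^2=1$ on the compact set. Then
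$Z_1-S\le\nu$ everywhere.

Altogether,
\[
H\le K\big(C\beta+C_\varepsilon o_K(1)+C\delta^{a+3}K^{2/3}\big)\Lambda f,
\]
and the stated order of choices makes the bracket at most $1/2$.
\end{proof}

\subsection{Fisher information of the remaining part}
We take the parameters as in Proposition \ref{hbound}, and set
\[
\xi=\nabla\ln u,\qquad\cE=|\nabla u|^2/u .
\]
By Lemma \ref{exist}, $\xi$ is bounded on compact time intervals, so the integrals
below converge absolutely. Fix
\[
n=1-2\max\{\ell,0\},\qquad|\ell|<\eta<\tfrac12,\qquad\alpha=\frac{n+\eta}{1-\ell}>1 .
\]
For a last parameter $R\ge1$, put $w=1+p^0/R$ and
\[
J(t)=\int w^{-\eta}\,\cE\,dp .
\]
Hardy's inequality for $\sqrt u$ on a ball of $\HH$ and Lemma \ref{loss}(a) give
\begin{equation}\label{hardy}
\Lambda[g^{-2}\one_{g\le1}]u\lesssim\int_{g\le2}(\cE+u)\,d\mu\lesssim(1+J)\,w^\eta/p^0 .
\end{equation}

To estimate $J(T)$ for a given $T<T_j$, we use on $[0,T]$ the weight
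\[
W=w^{-\eta}\big(1+R^{-3/2}(T-t)\,w^{\ell-1}\big)^{-\alpha},
\]
together with
\[
\Theta(t)=\big(1+R^{-3/2}(T-t)\big)^{-\alpha},\qquad\kappa=\frac{p^0}{Rw}\le1 .
\]
Direct differentiation shows that $-\eta\le\partial\ln W/\partial\ln w\le n$, and that
\begin{equation}\label{Wprop}
|\nabla\ln W|\le\kappa,\qquad p^0\partial_tW\le\alpha R^{-\ell-1/2}\,\nu W,\qquad
W\le\Theta w^n\le2\Theta p^0 .
\end{equation}
In particular,
\begin{equation}\label{source}
\int W(p^0)^{1/2}f\,d\mu\lesssim\Theta .
\end{equation}

\begin{lemma}\label{Wbar}
Let $\overline W$ be the azimuthal mean of $W(p)$ for fixed $x,y$ and $\theta\le\pi/2$. Then
$\overline W\lesssim W(x)(1+y^0/x^0)^n$. Where $\Gamma\neq1$, also
$\overline W\le C_\varepsilon W(y)\,x^0$.
\end{lemma}

\begin{proof}
As a function of the energy, $W$ satisfies
\[
W(P_1)\le W(P_2)\max\{(P_1/P_2)^n,(P_2/P_1)^\eta\}.
\]
Let $A=c_\theta^2x^0+s_\theta^2y^0$. By \eqref{energy}, $A(1-|\cos\phi|)\le p^0\le2A$. The
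function $(1-|\cos\phi|)^{-\eta}$ is integrable because $\eta<1/2$, so
$\overline W\lesssim W(A)$. The first claim follows from $x^0/2\le A\le x^0+y^0$. For the
second, $A/y^0\le x^0$, while \eqref{nongraz} gives $y^0/A\le C_\varepsilon(x^0)^2$.
\end{proof}

We have
\begin{equation}\label{dJ}
\frac d{dt}\int W\cE\,dp=\int p^0\partial_tW\,\cE\,d\mu+\cI[U-u\Lambda f],
\end{equation}
where $\cI$ is the linear functional
\[
\cI[\cR]=\int W\big(2\xi\cdot\nabla\cR-|\xi|^2\cR-2\cR\,\xi\cdot\nabla\ln p^0\big)\,d\mu .
\]
The damping will be supplied by
\[
\cA=\int W\cE B\,d\mu,\qquad B=\Lambda[\Phi_1+\Phi_2]f\gtrsim\nu .
\]
The last bound is Lemma \ref{loss}(c), and its constant does not depend on the
parameters. We first treat the singular self-interaction of $u$.

\begin{lemma}\label{near}
If $\delta$ is small enough, depending only on $a$, and $J(t)\le R^{7/4}$, then
\[
\cI[G_0(u,u)-u\Lambda_0u]\le C\big(\delta^{a+3}+R^{-1/8}\big)\cA+C_\delta\Theta .
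\]
\end{lemma}

\begin{proof}
Let $F=u(p)u(q)$, which is even in $\omega$, and let $\Xi=D\ln F$. The argument of $\cI$
is $\int\cQ\,d\mu(q)$, where $\cQ=\Phi_0\int(F'-F)\,db$ is symmetric in $p,q$. By
Lemma \ref{Dlem},
\[
D\cQ=\int\big[\Phi_0(F'\Xi'-F\Xi)+\dot\Phi_0(F'-F)\,\mathbf e\big]\,db,\qquad
\dot\Phi_0=\partial_r\Phi_0,\quad\mathbf e=(0,1,0).
\]
By \eqref{Dform} and \eqref{Wprop}, for $g\le1$ and any function $\Psi(p,q)$,
\[
W(p)|\nabla_p\Psi|^2+W(q)|\nabla_q\Psi|^2=\tfrac12W(z)\,(I+E)D\Psi\cdot D\Psi ,
\]
where $E$ is a symmetric matrix with $|E|\lesssim r^2+\kappa r$. The values of $\kappa$ at
$p,q,z$ are comparable, and so are those of $W$.

The measure $d\pi=\frac14W(z)\,db\,d\mu(p)d\mu(q)$ is invariant under
$\omega\leftrightarrow\omega'$. Symmetrize $\cI$ in $p,q$. The part that contains neither $E$
nor $\nabla\ln p^0$ is
\begin{align*}
\cI_0&=\int\Big[\Phi_0\big(2F'\Xi\cdot\Xi'-(F+F')|\Xi|^2\big)
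+2\dot\Phi_0(F'-F)\,\Xi\cdot\mathbf e\Big]d\pi\\
&=-\tfrac12\cD+\int\dot\Phi_0(F'-F)\,(\Xi-\Xi')\cdot\mathbf e\,d\pi,
\end{align*}
where $\cD=\int\Phi_0(F+F')|\Xi-\Xi'|^2d\pi$. Let $\cD_2,\cD_3$ be the contributions to
$\cD$ of the second and third components of $\Xi$, and set
\[
\cP=\int\frac{\Phi_0}{\sinh^2r}\frac{(F-F')^2}{F+F'}\,d\pi,\qquad
\cP_1=\int\frac{\dot\Phi_0^2}{\Phi_0}\frac{(F-F')^2}{F+F'}\,d\pi .
\]
Lemma \ref{sphere} gives $\cP\le\cD_3/4$.

Fix $\gamma$ with $|a+1|<\gamma<2$. Since $\partial_r\ln\Phi=(a+1)\coth r+\tanh r$, for small
$\delta$ we have
\[
\dot\Phi_0^2/\Phi_0\le\gamma^2\Phi_0/\sinh^2r+C_\delta\one_{g\le1}.
\]
By Lemma \ref{loss}(a) and \eqref{source}, it follows that
$\cP_1\le\gamma^2\cD_3/4+C_\delta\Theta$. Therefore
\[
\cI_0\le-\frac12\cD+\frac\gamma4\cD_2+\frac1\gamma\cP_1
\le-\frac{2-\gamma}4\cD+C_\delta\Theta .
\]

Since $|E|\lesssim r$, the remaining terms are bounded by a constant times
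\[
\cB+\int\big(r|\dot\Phi_0|+\Phi_0\big)|\Xi|\,|F'-F|\,d\pi\lesssim\cB+\sqrt{\cB(\cP+\cP_1)},
\]
where
\begin{align*}
\cB&=\int(r^2+\kappa r)\,\Phi_0(F+F')\big(|\Xi|^2+|\Xi'|^2\big)\,d\pi\\
&\lesssim\delta\,\cD+\int(r^2+\kappa r)\,\Phi_0F|\Xi|^2\,d\pi .
\end{align*}
Apply Young's inequality and take $\delta$ small. The multiples of $\cD$ are then
absorbed by $\cI_0$. As $F|\Xi|^2\lesssim\cE(p)u(q)+u(p)\cE(q)$, we are left with
\[
C\int W\cE\,\big(\Lambda[g^2\Phi_0]u+\kappa\,\Lambda[g\Phi_0]u\big)\,d\mu+C_\delta\Theta .
\]
Lemma \ref{loss}(a) gives $\Lambda[g^2\Phi_0]u\lesssim\delta^{a+3}\nu$. Also
$g\Phi_0\lesssim g^{-1}\one_{g\le1}$, so the Cauchy--Schwarz inequality,
Lemma \ref{loss}(a) and \eqref{hardy} give
\[
\kappa\,\Lambda[g\Phi_0]u\lesssim\frac{p^0}{Rw}\cdot\frac1{p^0}
\Big(\frac{R^{7/4}w^\eta}{p^0}\Big)^{1/2}\le R^{-1/8}\nu .\qedhere
\]
\end{proof}

\begin{proposition}\label{fisher}
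The parameters and $R$ can be chosen, depending only on $\sigma$, $M_0$ and
$\|f_0\|_{L^\infty}$, so that $h\le K$ and $J\le R^{7/4}$ on $[0,T_j)$.
\end{proposition}

\begin{proof}
Suppose that $J\le R^{7/4}$ on $[0,T]$. We estimate the terms of \eqref{dJ} not covered
by Lemma \ref{near}. By \eqref{source} and $1/\nu\le(p^0)^{1/2}$,
\begin{equation}\label{lin}
\int Wu|\xi|\,d\mu\lesssim\sqrt{\cA\Theta}.
\end{equation}

\emph{Step 1: the loss terms.} We have $\nu\lesssim B$ and $B+|\nabla B|\le C_\delta\nu$. Hence
\[
\cI[-uB]=-\cA+2\int Wu\,\xi\cdot(B\nabla\ln p^0-\nabla B)\,d\mu\le-\tfrac12\cA+C_\delta\Theta .
\]
Since $\Lambda_0h+|\nabla\Lambda_0h|\lesssim K$, the same identity and \eqref{lin} give
$\cI[-u\Lambda_0h]\le CK\sqrt{\cA\Theta}$.

\emph{Step 2: the term $G_0(u,h)+\Gn_0(h,u)$.} By \eqref{swap}, it suffices to estimate
$\cI[G_\theta[\Phi_0](u,h)]$ uniformly for $\theta\le\pi-\varepsilon$. Write
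$\chi_\delta=\chi(g/\delta)$. We have $\Phi_0^\sharp\lesssim\hat\Phi\sqrt{\chi_\delta}/g$. By
\eqref{one}, our quantity is at most the integral of
\[
C_\varepsilon|\xi(p)|\Big(\chi_\delta|\nabla u(x)|+\frac{\sqrt{\chi_\delta}\,u(x)}g\Big)
-\chi_\delta|\xi(p)|^2u(x)
\]
against $W(p)\hat\Phi\,h(y)\,\frac{d\phi}{2\pi}\,d\mu(q)d\mu(p)$. Complete the square in the
first term, using half of the negative term. If $u(x)>4u(p)$, do the same in the second
term, and note that $u(x)\le4(\sqrt{u(x)}-\sqrt{u(p)})^2$. In both cases the expression
is at most
\begin{equation}\label{three}
C_\varepsilon\Big(\cE(x)+\frac{\big(\sqrt{u(x)}-\sqrt{u(p)}\big)^2}{g^2}
+\frac{u(p)|\xi(p)|}g\Big).
\end{equation}

By the pre-post exchange, the first term of \eqref{three} contributes at most
$C_\varepsilon\int W\cE\,\Lambda[\hat\Phi]h\,d\mu$. For the second, fix $x,y,\phi$ and let
$p_\vartheta$ be the outgoing momentum at scattering angle $\vartheta\in[0,\theta]$. This curve
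joins $x$ to $p$ with speed $g/2$, so the term is at most
$C_\varepsilon\int_0^\theta\cE(p_\vartheta)\,d\vartheta$. Since $W(p)\approx W(p_\vartheta)$, the
pre-post exchange and \eqref{cancel} bound its contribution by
\[
C_\varepsilon\int_0^\theta\!\!\int W\cE\,G_\vartheta[\hat\Phi](1,h)\,d\mu\,d\vartheta
\le C_\varepsilon\int W\cE\,\Lambda[\hat\Phi]h\,d\mu .
\]
For the third term, use $h\le K$, $\int\hat\Phi g^{-1}d\mu(q)\lesssim1$ and \eqref{lin}. With
Lemma \ref{loss}(d) we obtain
\[
\cI[G_0(u,h)+\Gn_0(h,u)]\le C_\varepsilon\delta^{a+3}K^{2/3}\cA+C_\varepsilon K\sqrt{\cA\Theta}.
\]

\emph{Step 3: grazing collisions.} For $\cR\ge0$, completing the square gives
\begin{equation}\label{convex}
\cI[\cR]\le2\int W\big(|\nabla\cR|^2/\cR+\cR\big)\,d\mu .
\end{equation}
Let $k$ be one of $\Gamma(\Phi_1+\Phi_2)$, $(1-\Gamma)\Phi_1$ and $(1-\Gamma)\Phi_2$. By the
choice of $\chi$, we have $k\le(k^\sharp)^2/k\le C_\delta s^\ell$. The pre-post exchange,
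Lemma \ref{Wbar}, \eqref{sl} and \eqref{source} give
\begin{equation}\label{lower}
\int W\,G[(k^\sharp)^2/k](f,f)\,d\mu
\le C_\delta\int W\nu f\,d\mu\int(y^0)^{3/2}f\,d\mu\le C_\delta\Theta .
\end{equation}
Take $k=\Gamma(\Phi_1+\Phi_2)$. By \eqref{one}, \eqref{convex}, \eqref{lower} and the
Cauchy--Schwarz inequality,
\[
\cI[G[k](u,f)]\le C\iiint(1+X)^2k\,\overline W\,\cE(x)f(y)\,b\,d\theta\,d\mu(x)d\mu(y)
+C_\delta\Theta .
\]
The part of the integral containing $\Phi_1$ is at most $C\beta\cA$, because there $X\le2$
and $\overline W\approx W(x)$.

On the support of $\Gamma$ we have $(1+X)^2\lesssim\beta^{-1/2}\min\{s,(y^0)^{3/2}\}$. We
claim that
\[
s^\ell\min\{s,(y^0)^{3/2}\}\,(1+y^0/x^0)^n\lesssim\nu(x)(y^0)^2 .
\]
For $y^0\le x^0$ this follows from \eqref{sl}. For $y^0>x^0$, bound the minimum by
$s^n(y^0)^{3(1-n)/2}$, and use $s\le4x^0y^0$ and $\ell+n>0$. The result is
$C\nu(x)(y^0)^{\ell+n/2+3/2}$, and $\ell+n/2\le1/2$. This proves the claim. By
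Lemma \ref{Wbar} and the energy bound, the part containing $\Phi_2$ is thus at most
$C\beta^{1/2}\cA$. Hence
\[
\cI[G[\Gamma(\Phi_1+\Phi_2)](u,f)]\le C\beta^{1/2}\cA+C_\delta\Theta .
\]

\emph{Step 4: the remaining gain terms.} Using \eqref{two} and \eqref{trunc} in place of
\eqref{one}, we find
\[
\cI[\Gn_2(u_K,u_K)]\le C\int W\big(\Gn_2(\cE,u_K)+\Gn_2(u_K,\cE)\big)\,d\mu+C_\delta\Theta .
\]
By $\Phi_2\lesssim s^\ell$, \eqref{sl} and both parts of Lemma \ref{Wbar}, the integral is at
most
\[
C_\varepsilon\int W\nu\,\cE\,d\mu\int(q^0)^{3/2}u_K\,d\mu\le C_\varepsilon o_K(1)\,\cA .
\]
Since $\Phi_1\le C_\delta s^\ell$, the same argument gives
\[
\cI[\Gn_1(u_N,u_N)]\le C_{\varepsilon,\delta}\,o_N(1)\,\cA+C_\delta\Theta .
\]
Finally, $S$ and $|\nabla S|^2/S\le4\|Z_1\|_{L^\infty}\sum|\nabla\varphi_i|^2$ are bounded and
have fixed compact support. So \eqref{convex} and \eqref{Wprop} give $\cI[S]\le C_*\Theta$.
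Here and below $C_*$ depends on $\varepsilon,K,\delta,N,\{\varphi_i\}$, but not on $R$, $T$
or $j$.

\emph{Step 5: choice of the parameters.} Apart from $-\frac12\cA$, the multiples of $\cA$
in Steps 1--4, Lemma \ref{near} and \eqref{Wprop} have total coefficient at most
\[
C\beta^{1/2}+C_\varepsilon o_K(1)+C_\varepsilon\delta^{a+3}K^{2/3}
+C_{\varepsilon,\delta}\,o_N(1)+C\big(R^{-1/8}+R^{-\ell-1/2}\big).
\]
Choose $\varepsilon,K,\delta,N$ in this order so that the first four terms sum to at most
$1/8$ and Proposition \ref{hbound} applies. Take $\{\varphi_i\}$ from that proposition.
For large $R$ the last term is also at most $1/8$. Young's inequality absorbs the terms
containing $\sqrt{\cA\Theta}$, and we arrive at
\[
\frac d{dt}\int W\cE\,dp\le C_*\Theta .
\]
Now $W\le w^{-\eta}$, with equality at $t=T$. Also $J(0)\le36\int(p^0)^{-6}dp$ and
$\int_0^T\Theta\,dt\le R^{3/2}/(\alpha-1)$. Therefore $J(T)\le C_*R^{3/2}$. For large $R$
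this and $J(0)$ are both less than $R^{7/4}$. Since $J$ is continuous, it never reaches
$R^{7/4}$.
\end{proof}

\section{Propagation of the uniform upper bound}\label{upper}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first \eqref{H1}. Then $\Phi\le s^\ell$ and $0<\ell<2$. A solution satisfying
\eqref{Sol} is admissible at all times. By \eqref{sl} and Lemma \ref{loss}(b),(c),
\[
\Lambda(f\one_{f>N})\lesssim\nu\int(q^0)^\ell f\one_{f>N}\,d\mu\le o_N(1)\,\Lambda f .
\]
Proposition \ref{maxp} gives the upper bound. If $a\le0$, the same argument bounds
the functions $f^j$, uniformly in $j$ and $t<T_j$.

Next assume \eqref{H2}, and decompose $f^j=u+h$ as in Proposition \ref{fisher}. For
$\rho\le1$ we have $\Phi\one_{g\le\rho}\lesssim\rho^{a+3}g^{-2}\one_{g\le1}$. Also
$w^\eta/p^0\lesssim(p^0)^{-1/2}\le\nu$. Thus \eqref{hardy}, \eqref{farL} and
Lemma \ref{loss} give
\begin{align*}
\Lambda(f^j\one_{f^j>N'})
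&\le\Lambda[\Phi\one_{g\le\rho}](u+h)+\Lambda[\Phi\one_{g\ge\rho}](f^j\one_{f^j>N'})\\
&\le\big(C\rho^{a+3}(R^{7/4}+K^{2/3})+C_\rho\,o_{N'}(1)\big)\Lambda f^j .
\end{align*}
Choose $\rho$ small and then $N'$ large, so that the bracket is at most $\tau_*$.
Proposition \ref{maxp} again bounds $f^j$ uniformly in $j$ and $t<T_j$.

Thus for every $-3<a\le0$ we have $T_j=\infty$, and both $f^j$ and $Lf^j$ are uniformly
bounded. By Lemma \ref{local}(a), $f^j$ converges in $C([0,T];L^1)$ for every $T$. The
limit $f$ inherits the upper bound and, by Fatou's lemma, \eqref{Sol}. Since $Lf^j$ and
$Lf$ are uniformly bounded, $Q(f^j,f^j)\to Q(f,f)$ in $L^1$, so $f$ is a solution. It
conserves momentum and energy because $p^0fLf$ is integrable. By Lemma \ref{local}(a),
every solution with datum $f_0$ equals $f$.
\end{proof}

\section{Propagation of the polynomial and Maxwellian upper bounds}\label{decay}

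We use a comparison argument at large momenta, in the spirit of \cite{Ca,Ar,GPV}.

\begin{proof}[Proof of Theorem \ref{tails}]
In case (1), set $R_0=R_1=0$. In case (2), set $m=6$ and let $R_1\in(0,R_0/2]$ be chosen
below. Put $h=fe^{R_1p^0}$ and $M=\sup_t\|f(t)\|_{L^\infty}$. Since $p^0\le x^0+y^0$,
\begin{equation}\label{hineq}
p^0\partial_th+h\,\Lambda f\le G(h,h).
\end{equation}
By the same inequality, \eqref{Lbd} and \eqref{tame}, $Q$ is a bounded bilinear map on
$\{v\in L^1_1:ve^{R_1p^0}\in L^\infty_m\}$. By uniqueness, $\|h(t)\|_{L^\infty_m}$ is therefore
continuous until it blows up, and an a priori bound suffices.

Let $0<\zeta<1$. By \eqref{energy}, $\sqrt{p^0}\le c_\theta\sqrt{x^0}+s_\theta\sqrt{y^0}$.
Either one summand is at least $(1-\zeta)\sqrt{p^0}$, or $x^0,y^0\ge\zeta^2p^0$. With
\eqref{split}, this shows that
\[
(p^0)^m\le\big\{(c_\theta^2x^0)^m+(s_\theta^2y^0)^m\big\}
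\big\{(1-\zeta)^{-2m}+4^m\one_{\min\{x^0,y^0\}\ge\zeta^2p^0}\big\}.
\]
Then \eqref{cancel} yields
\begin{equation}\label{povz}
(p^0)^mG(h,h)\le\lambda_m\|h\|_{L^\infty_m}
\big\{(1-\zeta)^{-2m}\Lambda h+4^m\Lambda(h\one_{q^0\ge\zeta^2p^0})\big\},
\end{equation}
where
\[
\lambda_m=\int\big(c_\theta^{2m-a-6}+s_\theta^{2m-a-6}\big)\,b\,d\theta<1,
\]
because $2m-a-6>2$. Fix $\zeta$ and $\tau>0$ with $\lambda_m(1-\zeta)^{-2m}\le1-3\tau$.

By Lemma \ref{loss}(d), \eqref{farL} and the energy bound,
\[
\Lambda(f\one_{q^0\ge\zeta^2p^0})\lesssim M^{2/3}(p^0)^{-2/3}+\frac\nu{\zeta^2p^0}.
\]
As $\ell>-1/2$, there is $P_0\ge1$ such that
$4^m\Lambda(f\one_{q^0\ge\zeta^2p^0})\le\tau\Lambda f$ for $p^0\ge P_0$ and all $t$. Define
\[
N_0=\max\big\{\|f_0e^{R_0p^0/2}\|_{L^\infty_m},\ 2MP_0^m\big\},
\]
which does not depend on $R_1$.

Suppose that $N_T:=\sup_{t\le T}\|h(t)\|_{L^\infty_m}\le2N_0$. In case (2),
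\[
0\le h-f\le R_1p^0h\le2R_1N_0(p^0)^{-5},
\]
so $\Lambda(h-f)\lesssim R_1N_0\,\Lambda f$ by \eqref{Lbd}. Choose $R_1$ so small that
$e^{R_1P_0}\le2$ and $(1+4^m)\Lambda(h-f)\le\tau\Lambda f$. Both conditions are trivial in
case (1). Then \eqref{povz} gives
\[
(p^0)^mG(h,h)\le(1-\tau)N_T\,\Lambda f\qquad(p^0\ge P_0,\ t\le T).
\]
By \eqref{hineq}, $(p^0)^mh\le\max\{N_0,(1-\tau)N_T\}$ for $p^0\ge P_0$. For $p^0\le P_0$ we
have $(p^0)^mh\le2MP_0^m\le N_0$. Hence $N_T\le N_0$. By continuity,
$\|h(t)\|_{L^\infty_m}\le N_0$ for all $t\ge0$, which proves both statements.
\end{proof}

\end{document}
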